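# A short proof of Ishii's weak KAM theorem for oblique boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ishii's variational formula and weak KAM theorem for convex, coercive Hamilton–Jacobi equations with an oblique derivative condition. The hypotheses are the original ones: the boundary is $C^1$, the data are only continuous, and the Lagrangian may be infinite. We freeze the reflection direction at one point, which makes both boundary constructions one-dimensional. The proof needs no penalization, Euler scheme or doubling of variables. The existence theorem for the Skorokhod problem and the stability theorems for subsolutions, on which the original proof rests, become by-products.

## 1. Statement and background

Let $\Omega\subset\mathbb R^n$ be a bounded connected open set with $C^1$ boundary $\Gamma$ and outer normal $\nu$, and put $K=\overline\Omega$. Let $H\in C(K\times\mathbb R^n)$ be convex in $p$, with $H(x,p)\to\infty$ as $|p|\to\infty$ for each $x$. Let $\gamma\in C(\Gamma,\mathbb R^n)$ and $g\in C(\Gamma)$, with $\gamma\cdot\nu>0$. Extend $\gamma$ and $g$ continuously to $K$. We consider

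$$u_t+H(x,Du)=0\ \text{ in }\Omega,\qquad \gamma\cdot Du=g\ \text{ on }\Gamma,\tag{E}$$

$$H(x,Du)=a\ \text{ in }\Omega,\qquad \gamma\cdot Du=g\ \text{ on }\Gamma.\tag{S$_a$}$$

Both are meant in the viscosity sense, so at a boundary point a test function need only satisfy one of the two inequalities. Subsolutions are real-valued and upper semicontinuous (usc), and supersolutions are real-valued and lower semicontinuous (lsc).

Let $L(x,\xi)=\sup_p\{\xi\cdot p-H(x,p)\}$. A *path* on an interval is a triple $\omega=(\eta,v,l)$, with $\eta$ locally absolutely continuous and $K$-valued and $v,l$ locally integrable, such that almost everywhere

$$\dot\eta+l\gamma(\eta)=v,\qquad l\ge0,\qquad l=0\ \text{ if }\eta\in\Omega.\tag{1}$$

Define the action and the Lax–Oleinik operators by

$$A_s^t(\omega)=\int_s^t\big(L(\eta,-v)+g(\eta)\,l\big),\qquad T_tf(x)=\inf_{\eta(0)=x}\big\{A_0^t(\omega)+f(\eta(t))\big\}.$$

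**Theorem (Ishii [1]).**

**(a)** Let $\Sigma$ be relatively open in $K$ and $Q=\Sigma\times(0,\tau)$. Let $u$ and $-\bar u$ be usc on $\overline\Sigma\times[0,\tau)$, with $u$ a subsolution and $\bar u$ a supersolution of (E) in $Q$. If $u\le\bar u$ off $Q$, then $u\le\bar u$.

**(b)** For $f\in C(K)$, the function $w(x,t)=T_tf(x)$ is continuous on $K\times[0,\infty)$ and is the unique solution of (E) with $w(\cdot,0)=f$. The infimum defining $T_tf(x)$ is attained. If $w$ is Lipschitz on some nonempty strip $K\times(t_1,t_2)$ with $t_1<t$, then every minimizer has $\dot\eta,v,l\in L^\infty(0,t)$.

**(c)** The number $c=\inf\{a:(\mathrm S_a)\text{ has a subsolution}\}$ is finite, and $(\mathrm S_a)$ has a solution if and only if $a=c$.

Now replace $H$ by $H-c$. In (d)–(h), solutions, subsolutions and supersolutions refer to $(\mathrm S_0)$. Put

$$d(x,y)=\sup\{u(x)-u(y):u\text{ a subsolution}\},\qquad\mathcal A=\{y:d(\cdot,y)\text{ is a solution}\}.$$

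**(d)** $d(x,y)$ is the infimum of the actions of paths of positive duration from $x$ to $y$.

**(e)** The Aubry set $\mathcal A$ is nonempty and compact. For any $\tau>0$, we have $y\in\mathcal A$ if and only if the actions of loops at $y$ of duration $>\tau$ have infimum $0$.

**(f)** If a subsolution $u$ and a supersolution $\bar u$ satisfy $u\le\bar u$ on $\mathcal A$, then $u\le\bar u$ on $K$. Every solution satisfies $u(x)=\min_{y\in\mathcal A}\{u(y)+d(x,y)\}$.

**(g)** For every solution $u$ and every $x\in K$ there is a *calibrated* path from $x$, meaning that $u(x)-u(\eta(t))=A_0^t$ for all $t>0$. Every such path has $\dot\eta,v,l\in L^\infty(0,\infty)$ and $\operatorname{dist}(\eta(t),\mathcal A)\to0$ as $t\to\infty$.

**(h)** For every $y\in\mathcal A$ there is a path on $\mathbb R$ with $\eta(0)=y$, $\eta(\mathbb R)\subset\mathcal A$ and $A_s^t=d(\eta(s),\eta(t))$ for all $s<t$.

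This collects Theorems 3.4, 5.1, 6.1, 6.4, 6.6, 6.8 and 7.2–7.5, Corollary 3.2 and Proposition 6.3 of [1]. The last assertion of (b) is slightly stronger than in [1], since it covers all of $(0,t)$.

### Previous proofs

Viscosity solutions of these problems, their control interpretation and the ergodic problem go back to Lions [6]. The theorem in the present generality is from [1], and Ishii's lecture notes [3] give a later exposition. Barles, Ishii and Mitake [4] extended the theory to nonlinear boundary conditions. Recent work such as [5] still relies on [1] for the variational formula and its minimizers. The proofs known to me in this generality first solve the Skorokhod problem, which asks for $(\eta,l)$ in (1) when $v$ is prescribed.

### What is new

The contribution is the proof. Its first observation is that $v$ is a free control, so the Skorokhod problem never has to be solved. A curve reflected in the *constant* direction $\gamma(z)$ is an exact path for a slightly different $v$. The second observation is that subsolutions only need to be regularized near one point, and there a sup-convolution in the single direction $\gamma(z)$ suffices.

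| Step | In [1] | Here |
|---|---|---|
| The value function is a subsolution | Skorokhod existence by penalization, then an Euler scheme and a weak limit (§4, Lemma 5.5) | One explicitly reflected straight line (Lemma 2) |
| Regularizing subsolutions | Sup-convolution with a variable kernel built from a mollification of $\gamma$ (Lemmas 2.3–2.4) | Quadratic sup-convolution in one variable (Lemma 3) |
| Comparison | A cone barrier and doubling of variables (§3) | Direct use of test functions (§4) |
| Aubry set | Perron's method, strict subsolutions, and stability under infima and countable convex combinations (§§2, 6) | Limit points of paths of bounded action (§5) |

Several ingredients are known. The one-dimensional reflection formula is Skorokhod's [7], and its use in boundary charts is classical for diffusions [8]. Regularizations related to Lemma 3 appear in [1], [2, Lemma 2.5] and [3]. Making a subsolution strict by convexity is the device of [9]. Section 5 adapts standard arguments of weak KAM theory [10]. The elementary estimates of §2, the initial barrier and the sup-convolution in time are essentially as in [1], and are reproved here.

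### Standard facts used

We use the theorems of Rademacher, Arzelà–Ascoli and Dunford–Pettis, and the following elementary facts.

* There is $\rho\in C^1(\mathbb R^n)$ with $\Omega=\{\rho<0\}$ and $\gamma\cdot D\rho\ge1$ on $\Gamma$. Any $x,y\in K$ are joined by a curve of length at most $C|x-y|$ lying in $\Omega$ except possibly for its ends.
* Classical subsolutions, maxima of two subsolutions, and locally uniform limits of subsolutions are subsolutions. Subsolutions can be tested with supergradients relative to $K$.
* A usc function on an open ball whose supergradients are bounded by $R$ is $R$-Lipschitz.

The constant $C$ may change from line to line.

## 2. Paths

For each $z\in K$ there is $R$ such that $H(x,p)>H(x,0)+1$ for $|p|=R$ and $x$ near $z$. Convexity and compactness give $H\ge\kappa|p|-C$ for some $\kappa>0$. Hence

$$L(x,\xi)\le C\quad\text{for }|\xi|\le\kappa.\tag{2}$$

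Thus resting for a time $\delta$ costs at most $C\delta$. Also, any $x,y\in K$ are joined by a *slow path*, with speed $\kappa$ and $l=0$, whose duration and action are at most $C|x-y|$.

Along any path, $(\rho\circ\eta)'=0$ a.e. on $\{\eta\in\Gamma\}$, so $l\,\gamma\cdot D\rho=v\cdot D\rho$ there. Since $H$ is bounded on bounded sets, $L$ is uniformly superlinear. Therefore, for every $M\ge0$,

$$l+|\dot\eta|\le C|v|,\qquad L(\eta,-v)+g(\eta)l\ge M|v|-C_M.\tag{3}$$

For $\phi\in C^1$, with derivatives evaluated at $(\eta(s),t-s)$, the chain rule gives

$$A_0^h+\phi(\eta(h),t-h)-\phi(\eta(0),t)=\int_0^h\Big(\big[L(\eta,-v)+v\cdot D\phi-\phi_t\big]+l\,\big[g-\gamma\cdot D\phi\big]\Big)ds.\tag{4}$$

The first bracket is at least $-\phi_t-H(\eta,D\phi)$.

**Lemma 1.** *Let $\omega_k$ be paths on a compact interval $I$ with $(v_k)$ uniformly integrable. This holds if their actions are bounded above. Then, along a subsequence, $\eta_k\to\eta$ uniformly and $(v_k,l_k)\rightharpoonup(v,l)$ in $L^1$. The limit $\omega$ is a path, and $A_s^t(\omega)\le\liminf A_s^t(\omega_k)$ for all $[s,t]\subset I$.*

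*Proof.* If the actions are bounded above, (3) gives $M\int_E|v_k|\le C+C_M|E|$ for every $M$ and every measurable $E\subset I$. This is uniform integrability. By (3) it passes to $l_k$ and $\dot\eta_k$, which gives the subsequence. The relations $\dot\eta+l\gamma(\eta)=v$, $l\ge0$ and $l\rho(\eta)=0$ pass to the limit, as does $\int g(\eta)l$.

Writing $L$ as a supremum over a countable dense set of $p$ and using monotone convergence,

$$\int L(\eta,-v)=\sup_{p(\cdot)}\int\big(-p\cdot v-H(\eta,p)\big),$$

where $p(\cdot)$ ranges over measurable functions with finitely many values. Each integral on the right is continuous under our convergence, so the supremum is lsc. ∎

## 3. Freezing the reflection direction

Fix $z\in\Gamma$. Choose affine coordinates $x=(x',x_n)$ with origin $z$, tangent plane $\{x_n=0\}$ and $\gamma(z)=e_n$. Near $z$ we have $\Omega=\{\sigma<0\}$, where $\sigma(x)=x_n-b(x')$ and $b\in C^1$. In particular $\sigma(x-\lambda\gamma(z))=\sigma(x)-\lambda$.

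Let $X$ be an absolutely continuous curve in $\mathbb R^n$ that stays near $z$, with $X(0)\in K$. Put

$$\lambda(s)=\max_{0\le r\le s}\sigma(X(r))^+,\quad\eta=X-\lambda\gamma(z),\quad l=\dot\lambda,\quad v=\dot X+l\,\big(\gamma(\eta)-\gamma(z)\big).\tag{5}$$

The function $\lambda$ is absolutely continuous, with $0\le l\le C|\dot X|$. We have $\sigma(\eta)=\sigma(X)-\lambda\le0$, and $\lambda$ is locally constant wherever this inequality is strict. So $(\eta,v,l)$ is a path starting at $X(0)$. For $z\in\Omega$ we interpret (5) as $(\eta,v,l)=(X,\dot X,0)$.

**Lemma 2.** *Let $w$ be locally bounded on $K\times(0,\infty)$. Suppose that*

$$w(\eta(0),t)\le A_0^h+w(\eta(h),t-h)$$

*for all paths and all $0<h<t$. Then the usc envelope $w^*$ is a subsolution of (E).*

*Proof.* Let $\phi\in C^1$ touch $w^*$ from above at $(z,t)$, and put $p=D\phi(z,t)$. If $z\in\Gamma$, we may assume $\gamma(z)\cdot p>g(z)$. Choose $\xi_0\in\partial_pH(z,p)$, so that $L(z,\xi_0)=\xi_0\cdot p-H(z,p)$. Let $\xi=\theta\xi_0$ with $0<\theta<1$.

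First, $L$ is finite and continuous near $(z,\xi)$. Indeed,

$$\xi\cdot q-H(z,q)\le\theta L(z,\xi_0)-(1-\theta)H(z,q)\to-\infty\quad\text{as }|q|\to\infty.$$

So on some sphere $|q|=R$, the concave function on the left is strictly below its value at $0$. This remains true when $(z,\xi)$ is slightly perturbed. Nearby, the supremum defining $L$ may therefore be taken over $|q|\le R$, which gives continuity.

Take $(x_k,t_k)\to(z,t)$ with $w(x_k,t_k)\to\phi(z,t)$, and apply (5) to $X(s)=x_k-s\xi$. For small $h$ and large $k$, the pair $(\eta,v)$ is as close as we wish to $(z,-\xi)$ on $[0,h]$. The term $l[g-\gamma\cdot D\phi]$ in (4) is then nonpositive. The hypothesis and $w\le\phi$ give

$$(w-\phi)(x_k,t_k)\le\int_0^h\big[L(\eta,-v)+v\cdot D\phi-\phi_t\big]\,ds.$$

Let $k\to\infty$, divide by $h$, and let $h\to0$. By convexity of $L$,

$$\phi_t(z,t)\le L(z,\xi)-\xi\cdot p\le-\theta H(z,p)+(1-\theta)L(z,0).$$

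Now let $\theta\to1$. ∎

The next lemma is local and does not use coercivity. It therefore applies also to (E), with $t$ treated as a space variable and $(\gamma,0)$ as the oblique field.

**Lemma 3.** *Let $u$ be a Lipschitz subsolution of $(\mathrm S_0)$ near $z\in K$, and let $\varepsilon>0$. On some neighbourhood $V$ of $z$ in $K$, $u$ is a uniform limit of $C^1$ functions $u_\delta$ satisfying*

$$H(x,Du_\delta)\le\varepsilon\ \text{ on }V,\qquad\gamma\cdot Du_\delta\le g+\varepsilon\ \text{ on }V\cap\Gamma.$$

*Proof.* For $z\in\Omega$, mollify $u$ and use Jensen's inequality. For $z\in\Gamma$ it suffices to prove the claim with $3\varepsilon$.

The $C^1$ change of variables $x\mapsto(x',\sigma(x))$ preserves the form of the problem. So we may assume that $z=0$, that $K=\{x_n\le0\}$ near $0$, and that $\gamma(0)=e_n$. Subtracting $(g(0)+\varepsilon)x_n$ from $u$, and changing $H$ and $g$ accordingly, we may also assume $g(0)=-\varepsilon$.

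Let $M$ be a Lipschitz constant of $u$. Choose $B=\{|x'|\le r,\ -r\le x_n\le0\}$ so small that, for $x\in B$ and $|p|\le3M$,

$$|H(x,p)-H(0,p)|\le\varepsilon,\qquad p_n\le\gamma(x)\cdot p-g(x)\le p_n+2\varepsilon.\tag{6}$$

For small $\delta\in(0,\varepsilon)$ and $x\in B$, put

$$U(x)=\max_{-r\le s\le0}\Big\{u(x',s)-\frac{(s-x_n)^2}{2\delta}\Big\}.$$

A maximizer $s$ satisfies $|s-x_n|\le2M\delta$, so $U\to u$ uniformly as $\delta\to0$. The function $U$ is Lipschitz, with constant $M$ in $x'$.

Let $U$ be differentiable at an interior point $x$ of $\frac12B$, so that $x_n<0$. Put $p=DU(x)$ and $y=(x',s)$, where $s>-r$ is a maximizer. Varying $x_n$ with $s$ fixed shows that $p_n=(s-x_n)/\delta$. Hence

$$|p|\le3M,\qquad p_n\le|x_n|/\delta.$$

For small $h$ with $y+h\in K$, the definition of $U$ gives

$$u(y+h)-u(y)\le U(x+h)-U(x)=p\cdot h+o(|h|).$$

Thus $p$ is a supergradient of $u$ at $y$. If $y\in\Gamma$, then $p_n=-x_n/\delta>0$, so $\gamma(y)\cdot p>g(y)$ by (6). In all cases, therefore, $H(y,p)\le0$. By (6), $DU$ lies a.e. on $\frac12B$ in the compact convex set

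$$Z=\{p:|p|\le3M,\ H(0,p)\le\varepsilon\}.$$

Let $\chi$ be a smooth probability density with compact support in $\{|h|<1,\ h_n<0\}$. On $V=\frac14B$ define

$$u_\delta(x)=\int U(x+\delta^2h)\,\chi(h)\,dh.$$

Then $u_\delta\to u$ uniformly, $Du_\delta\in Z$, and $\partial_nu_\delta\le\delta$ on $\{x_n=0\}$. The required inequalities follow from (6). ∎

## 4. The evolution problem

**Lemma 4.** *A subsolution of (E) in a relatively open cylinder that is $\alpha$-Lipschitz in $t$ is locally Lipschitz. The subsolutions of $(\mathrm S_a)$, for $a$ bounded above, are equi-Lipschitz on $K$.*

*Proof.* At points with $x\in\Omega$, a supergradient $(p,q)$ has $|q|\le\alpha$ and $H(x,p)\le\alpha$, so it is bounded in terms of $\alpha$. The restriction of $u$ to these points therefore has a locally Lipschitz extension $\tilde u$ up to $\Gamma$, and $\tilde u\le u$.

Suppose $u(z)>\tilde u(z)$ at a boundary point $z=(x,t)$. For large $N$, the function $u-N|\cdot-z|^2$ has a local maximum at a point $z'$ so close to $z$ that $\tilde u(z')<u(z)\le u(z')$. Then $z'$ is a boundary point, and at nearby interior points $u$ is below $u(z')$ by a fixed amount. Since $\rho=0$ on $\Gamma$, the point $z'$ is a local maximum of $u-N|\cdot-z|^2-M\rho$ for *every* $M$. For large $M$ both subsolution inequalities fail. Hence $u=\tilde u$.

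If $u$ is a subsolution of $(\mathrm S_a)$ with $a\le a_0$, apply this to $u-a_0t$. The gradient bound depends only on $a_0$ and $H$. ∎

**Proof of (a).** Suppose $u>\bar u$ somewhere. After decreasing $\tau$, we may assume that $\tau<\infty$ and that both functions are semicontinuous up to $t=\tau$. Choose $N$ and then $C$ so large that $\psi_0=-N\rho-C(1+t)$ lies below $\bar u$ and satisfies

$$\psi_t+H(x,D\psi)<0\ \text{ on }K,\qquad\gamma\cdot D\psi<g\ \text{ on }\Gamma.\tag{7}$$

Replacing $u$ by $\max(u,\psi_0)$, we may assume that $u$ is bounded. The function $\psi=\psi_0-1/(\tau-t)$ also satisfies (7). Fix $\theta\in(0,1)$ so small that

$$G=(1-\theta)u+\theta\psi-\bar u$$

is positive somewhere. Off $Q$ it is negative.

Put $u^\alpha(x,t)=\max_{0\le s\le\tau}\{u(x,s)-\alpha|t-s|\}$. This function is usc and $\alpha$-Lipschitz in $t$, and it decreases to $u$ as $\alpha\to\infty$. A maximizer has $|s-t|\le r_\alpha:=(\operatorname{osc}u)/\alpha$. Translating test functions in time shows that $u^\alpha$ is a subsolution in $Q_\alpha=\Sigma\times(r_\alpha,\tau-r_\alpha)$. By Lemma 4 it is locally Lipschitz there.

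Define $G^\alpha$ like $G$, with $u^\alpha$ in place of $u$. These usc functions decrease to $G$ and tend uniformly to $-\infty$ as $t\to\tau$. Their maximum points therefore accumulate only at maximum points of $G$, which lie in $Q$. So we can fix $\alpha$ such that $G^\alpha$ has a maximum at some $z\in Q_\alpha$.

Subtract $|\cdot-z|^2$ from $\psi$. The maximum becomes strict, and near $z$ both inequalities (7) still hold with some margin $\mu>0$. Apply Lemma 3 to $u^\alpha$ with $\varepsilon=\theta\mu$. By convexity, the $C^1$ functions $\phi_\delta=(1-\theta)u_\delta+\theta\psi$ satisfy (7) on a fixed neighbourhood of $z$. For small $\delta$, the function $\bar u-\phi_\delta$ has a local minimum in that neighbourhood. This contradicts the supersolution property. ∎

**Proof of (b).** *Initial values.* Given $\varepsilon>0$, take a smooth $\varepsilon/2$-approximation of $f$ and subtract $\frac\varepsilon\pi\arctan(N\rho)$ with $N$ large. This gives $f_\varepsilon\in C^1$ with $|f-f_\varepsilon|\le\varepsilon$ and $\gamma\cdot Df_\varepsilon\le g$ on $\Gamma$. Use (4) with $\phi=f_\varepsilon-C_\varepsilon t$ for a lower bound, and the resting path for an upper bound:

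$$f-2\varepsilon-C_\varepsilon t\le T_tf\le f+Ct.\tag{8}$$

So $w$ is locally bounded, and continuous at $t=0$.

*Minimizers.* Let $(x_k,t_k)\to(x,t)$. Take $1/k$-optimal paths $\omega_k$ for $w(x_k,t_k)$, resting after time $t_k$. By (2) and (3), $A_0^t(\omega_k)\le A_0^{t_k}(\omega_k)+C|t-t_k|$. Lemma 1 on $[0,t+1]$ yields a path from $x$ with

$$A_0^t+f(\eta(t))\le\liminf w(x_k,t_k).$$

Thus $w$ is lsc and the infimum is attained.

*The equation.* Cutting and concatenating paths gives $T_{t+s}=T_tT_s$. By Lemma 2, $w^*$ is a subsolution.

Let $\phi$ touch $w$ from below at $(x,t)$, where $t>0$. Along a minimizer, $w(x,t)\ge A_0^h+w(\eta(h),t-h)$, so the left side of (4) is nonpositive for small $h$. If the supersolution test failed, the right side would be positive. Hence $w$ is a supersolution. Part (a) with $\Sigma=K$ gives $w^*\le w$, so $w$ is continuous. It also gives uniqueness.

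*Bounded controls.* Suppose $w$ is $\Lambda$-Lipschitz on the strip, and choose $t_0\in(t_1,t_2)$ with $t_0<t$. For small $\delta\ge0$ we have $T_{t_0+\delta}f\ge T_{t_0}f-\Lambda\delta$. Applying $T_{t-t_0}$ gives $w(x,t+\delta)\ge w(x,t)-\Lambda\delta$.

Replace a short piece $[s,s']$ of a minimizer by a rest of duration $s'-s$, followed by a slow path from $\eta(s)$ to $\eta(s')$. The total duration increases by some $\delta\le C|\eta(s')-\eta(s)|$. Hence

$$A_s^{s'}\le C(s'-s)+(C+\Lambda)\delta\le C_\Lambda\int_s^{s'}(1+|v|).$$

By (3) with large $M$, the functions $v$, $l$ and $\dot\eta$ are essentially bounded, with a bound independent of $t$. ∎

## 5. Weak KAM theory

The operators $T_t$ are monotone, and they commute with infima and with the addition of constants. In particular they are nonexpansive in the supremum norm.

A function $u$ is a subsolution or supersolution of $(\mathrm S_a)$ exactly when $u-at$ is one of (E). So (a), (b) and Lemma 2 give, for $u\in C(K)$,

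$$u\text{ is a subsolution of }(\mathrm S_a)\iff u-at\le T_tu\ \text{ for all }t\ge0,\tag{9}$$

and $u$ is a solution exactly when equality holds for all $t$.

**Proof of (c).** For large $N$ and then large $a$, the function $-N\rho$ is a subsolution. By (8) and (9), there is no subsolution when $a<-C$. So $c$ is finite. By Lemma 4 and Arzelà–Ascoli, $(\mathrm S_c)$ has a subsolution. Normalize $c=0$.

We claim that *for every subsolution $u$, the functions $T_tu$ increase uniformly to a solution $T_\infty u$.* By (9) they increase with $t$ and are subsolutions, so they are equi-Lipschitz.

Suppose $T_\tau u\ge u+\delta\tau$ for some $\tau,\delta>0$. Iteration gives $T_tu\ge u+\delta(t-\tau)$, so $\psi=\inf_{t\ge0}(T_tu-\delta t)$ is finite and Lipschitz. Moreover,

$$T_s\psi=\inf_{t\ge0}(T_{t+s}u-\delta t)\ge\psi+\delta s.$$

By (9), $\psi$ is a subsolution of $(\mathrm S_{-\delta})$, which contradicts $c=0$.

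Hence each $T_tu$ touches $u$, and the family is bounded. Its uniform limit is fixed by every $T_s$, which proves the claim.

Finally, if $\bar u$ solves $(\mathrm S_a)$, then $a\ge0$ and $\bar u-at=T_t\bar u\ge u-C$ for all $t$. So $a=0$. ∎

**Proof of (d).** By (9), every subsolution and every path satisfy

$$u(\eta(s))-u(\eta(t))\le A_s^t.\tag{10}$$

So the infimum $\tilde d$ in (d) satisfies $\tilde d\ge d$. Slow paths and short rests give $\tilde d(x,y)\le C|x-y|$. Concatenation gives the triangle inequality and $\tilde d(\cdot,y)\le T_t\tilde d(\cdot,y)$. Thus $\tilde d(\cdot,y)$ is Lipschitz, vanishes at $y$, and is a subsolution by (9). Hence $\tilde d\le d$. ∎

**Proof of (e), except nonemptiness.** Write $d_y=d(\cdot,y)$, and let $m_\tau(y)$ be the infimum in (e). By (d), $m_\tau(y)=T_\tau d_y(y)\ge0$. Closing up a path into a loop gives

$$m_\tau(y)\le d(y,\eta(s))+A_s^t+d(\eta(t),y)\qquad\text{if }t-s\ge\tau.\tag{11}$$

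Applied to loops at another point, this shows that $m_\tau$ is Lipschitz.

If $y\in\mathcal A$, then $T_\tau d_y=d_y$, so $m_\tau(y)=0$. Conversely, let $m_\tau(y)=0$. Repeating loops gives $m_{k\tau}(y)=0$ for all $k$, so the solution $T_\infty d_y\ge d_y$ vanishes at $y$. By the definition of $d$, it is at most $d_y$. Hence $d_y$ is a solution. Thus $\mathcal A=\{m_\tau=0\}$, which is compact. ∎

**Lemma 5.**

(i) *If a path on $[0,\infty)$ has $\liminf_{t\to\infty}A_0^t<\infty$, then every limit point of $\eta(t)$ as $t\to\infty$ lies in $\mathcal A$.*

(ii) *For every supersolution $\bar u$ and every $x\in K$ there is a path from $x$ with*

$$A_0^k+\bar u(\eta(k))\le\bar u(x)\qquad(k=1,2,\dots).\tag{12}$$

*Proof.* (i) Fix a subsolution $u$. By (10), $D(t)=A_0^t+u(\eta(t))$ is nondecreasing, so it has a finite limit. Let $\eta(t_k)\to y$ with $t_{k+1}\ge t_k+1$. Then $A_{t_k}^{t_{k+1}}\to0$, and (11) gives $m_1(y)=0$.

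(ii) Take continuous functions $f_j\uparrow\bar u$. By (a), $T_1f_j\le\bar u$. So a minimizer $\omega_j$ for $T_1f_j(x)$ satisfies

$$A_0^1(\omega_j)+f_i(\eta_j(1))\le\bar u(x)\qquad(i\le j).$$

Let $j\to\infty$ using Lemma 1, and then let $i\to\infty$. This gives (12) for $k=1$. Repeat from $\eta(1)$ and concatenate. ∎

**Nonemptiness, and proof of (f) and (g).** Take the path (12), and let $y$ be a limit point of $\eta(k)$. Since $\bar u$ is bounded below, Lemma 5(i) gives $y\in\mathcal A$. A supersolution exists by (c), so $\mathcal A\ne\emptyset$.

For any subsolution $u$, (10), (12) and lower semicontinuity give

$$(\bar u-u)(x)\ge\sup_k\,(\bar u-u)(\eta(k))\ge(\bar u-u)(y).$$

This is the comparison statement in (f).

Now let $\bar u=u$ be a solution. The nondecreasing function $D$ satisfies $D(k)\le D(0)$ for all $k$, so it is constant. Thus the path is calibrated.

Any calibrated path is a minimizer for $T_tu(x)=u(x)$ for every $t$. Its controls are therefore bounded, by the last step in the proof of (b). It approaches $\mathcal A$ by Lemma 5(i). This proves (g).

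Calibration and (d) give $u(x)\ge d(x,\eta(k))+u(\eta(k))$, and hence $u(x)\ge d(x,y)+u(y)$. The reverse inequality holds for every $y\in K$ by the definition of $d$. This completes (f). ∎

**Proof of (h).** By (e) there are loops $\omega_k$ at $y$ with durations $\tau_k>k$ and actions $\varepsilon_k\to0$. Extend them periodically to $\mathbb R$. For $-\tau_k<s<t<\tau_k$, part (d) gives

$$d(y,\eta_k(s))+A_s^t(\omega_k)+d(\eta_k(t),y)\le A_{-\tau_k}^{\tau_k}(\omega_k)=2\varepsilon_k.$$

By the triangle inequality and $d(y,y)=0$, it follows that

$$A_s^t(\omega_k)\le d(\eta_k(s),\eta_k(t))+2\varepsilon_k.$$

Lemma 1 and a diagonal argument yield a path on $\mathbb R$ with $\eta(0)=y$ and $A_s^t\le d(\eta(s),\eta(t))$. Equality holds by (d). Each $\eta_k(s)$ lies on the loop $\omega_k$, so $m_1(\eta_k(s))\le\varepsilon_k$. By continuity $m_1(\eta(s))=0$, that is, $\eta(s)\in\mathcal A$. ∎

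The Theorem is proved.

## 6. By-products

The following are Theorems 2.1, 2.2, 4.1 and 3.1 of [1]. None was used above. In (i) and (iii), $\Sigma$ is relatively open in $K$, the right-hand sides $f,f_k$ are continuous on $\Sigma$, and the boundary condition is imposed on $\Sigma\cap\Gamma$.

**Corollary.**

(i) *Coercivity is not assumed in this part. If an infimum of Lipschitz subsolutions of $H=f$ in $\Sigma$ is continuous, it is a subsolution. Let $u_k$ be Lipschitz subsolutions of $H=f_k$, with $(u_k)$ and $(f_k)$ locally uniformly bounded, and let $\lambda_k\ge0$ have sum $1$. Then $\sum\lambda_ku_k$ is a subsolution of $H=\sum\lambda_kf_k$.*

(ii) *For every $x\in K$ and $v\in L^1_{\rm loc}([0,\infty),\mathbb R^n)$ there is a path $(\eta,v,l)$ with $\eta(0)=x$.*

(iii) *Let $u$ and $-\bar u$ be usc on $\overline\Sigma$. Suppose that in $\Sigma$, $u$ is a subsolution of $H=f_1$, $\bar u$ is a supersolution of $H=f_2$, and $f_1<f_2$. Then $\sup_\Sigma(u-\bar u)\le\sup_{\overline\Sigma\setminus\Sigma}(u-\bar u)$.*

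*Proof.* (i) The infimum is locally a uniform limit of finite minima, and the series is locally a uniform limit of normalized partial sums. So it suffices to treat finite families.

Fix $z$ and $\varepsilon$, and let $u_{k,\delta}$ be the approximations from Lemma 3, applied to $H-f$ or $H-f_k$. Consider

$$-\delta\log\sum_ke^{-u_{k,\delta}/\delta}\qquad\text{or}\qquad\sum_k\lambda_ku_{k,\delta},$$

respectively. The gradient is a convex combination of the $Du_{k,\delta}$, so both required inequalities hold near $z$ up to $\varepsilon$. Letting $\delta\to0$ gives the viscosity condition at $z$ up to $\varepsilon$, and $\varepsilon$ is arbitrary.

(ii) By concatenation it suffices to work on $[0,1]$. Fix $\varepsilon>0$. By compactness of $K$ there is $r>0$ with the following property. For every curve $X$ of length at most $r$ starting in $K$, formula (5) applies with a suitable $z$ and gives a control within $\varepsilon l$ of $\dot X$.

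Cut $[0,1]$ into finitely many intervals on which $\int|v|\le r$, and apply (5) successively with $\dot X=v$. The result is a path from $x$ with

$$|v_\varepsilon-v|\le\varepsilon l_\varepsilon\le C\varepsilon|v_\varepsilon|,$$

where $C$ is the constant in (3). So $v_\varepsilon\to v$ in $L^1$, and Lemma 1 gives the required path.

(iii) Suppose not. The maximum points of $u-\bar u$ then form a compact subset of $\Sigma$. Shrinking $\Sigma$ around it, we may assume that $f_2$ extends continuously to $K$ and that $f_1+\delta\le f_2$ for some $\delta>0$. Choose $M$ strictly between the two suprema. For large $C$, apply (a), with Hamiltonian $H-f_2$, to $u+\min\{\delta t-C,-M\}$ and $\bar u$. For large $t$ this gives $u-\bar u\le M$, a contradiction. ∎
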